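\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}
\title{$B\to\pi\rho$ Decays in Isospin Symmetry:\\ a CP Sum Rule and the Angle $\phi_2$ without Dalitz Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the branching ratios and CP asymmetries of $B^0\to\rho^\pm\pi^\mp$, $\rho^0\pi^0$ and $B^+\to\rho^+\pi^0$, $\rho^0\pi^+$ decays in isospin symmetry, leaving all penguin and annihilation amplitudes free. We find an exact sum rule which relates the two $B^+$ direct CP asymmetries to untagged $B^0$ data. With its help the isospin pentagons reduce to an equation of sixth degree. We prove that the thirteen quasi-two-body observables generically fix the CKM angle $\phi_2$ up to a single mirror ambiguity. No interference between $\rho$ bands is needed. Suppose that three unmeasured signs agree and that the $I=2$ amplitude exceeds about $55\%$ of its factorization value. The present data then give $\phi_2=(91.7\pm3.5)^\circ$ or $(85.0\pm3.6)^\circ$, apart from the mirror solutions, with linearly propagated errors. This is comparable to the precision of $B\to\pi\pi$ and $B\to\rho\rho$ combined.
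\end{abstract}

\newpage

\section{Introduction}

The $B\to\pi\rho$ decays are one of three systems from which the CKM angle $\phi_2$ is measured. L\"u and Yang \cite{ly} calculated their branching ratios and CP asymmetries in the perturbative QCD approach (PQCD). They obtained each observable as a function of $\phi_2$, so that the angle could be read off from the data. The calculation has since been extended beyond leading order \cite{nlo}, and the same decays have been treated in QCD factorization \cite{bn,bhl,bp}. A value of $\phi_2$ found in this way depends on the calculated penguin and annihilation amplitudes, which are among the least reliable parts of the theory.

Isospin symmetry can remove this dependence \cite{gl}. For $B\to\pi\rho$ it gives two pentagon relations \cite{lnqs,g91}, with thirteen observables for twelve unknowns. This method has been regarded as impractical because of its many discrete ambiguities \cite{gz04}. It has been studied numerically \cite{stark,ckm04}, and it was noted in ref.\cite{ckm04} that the extra observable may lift some of the degeneracies. We know of no explicit solution, and of no determination of which ambiguities survive.

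Two other methods have been used instead. The first takes the penguin amplitudes from flavor $SU(3)$ \cite{gz04}. The second measures the interference of the $\rho$ bands in the $B^0\to\pi^+\pi^-\pi^0$ Dalitz plot \cite{sq,qs}, and it is the present standard. Its result disagreed with the global CKM fit by about $3\sigma$ \cite{charles}. \v{Z}leb\v{c}\'ik \cite{zl} recently found a sign mismatch in the treatment of the interference terms. After the correction the tension is $2.1\sigma$, but the $\pi\rho$ channel does not improve the precision of $\phi_2$.

In this paper we solve the pentagon relations. We use only the branching ratios and CP asymmetries of the type considered in ref.\cite{ly}. We first derive a linear sum rule for the direct CP asymmetries, in the spirit of the $B\to K\pi$ sum rule of ref.\cite{g05}. It leads to an explicit equation for $\phi_2$, whose solution we prove to be generically unique up to one reflection. We then bound the penguin shift of $\phi_2$ by means of a lower limit on the $I=2$ amplitude, which contains no QCD penguin and no annihilation. We make no new QCD calculation of the rates, and our relations do not extend to $B\to\pi\omega$.

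In the next section we define the amplitudes and the observables. Section 3 contains the derivations, and section 4 the numerical results. Section 5 is a summary. The proof of uniqueness is given in the appendix.

\section{The Framework}

\subsection{Isospin Amplitudes}

We denote the five amplitudes by
\begin{gather}
A_1=A(B^0\to\rho^+\pi^-),\quad A_2=A(B^0\to\rho^-\pi^+),\quad A_3=2A(B^0\to\rho^0\pi^0),\nonumber\\
A_4=\sqrt2A(B^+\to\rho^+\pi^0),\quad A_5=\sqrt2A(B^+\to\rho^0\pi^+).
\end{gather}
They are normalized so that $|A(B\to f)|^2$ is the width times the $B^0$ lifetime $\tau_0$. For $f=1,2,3$, $\bar A_f$ is the $\bar B^0$ amplitude into the \emph{same} final state as $A_f$. The amplitudes $\bar A_{4,5}$ belong to the charge conjugate $B^-$ decays. The mixing factor $q/p$ is included in all barred amplitudes. We follow the phase convention of ref.\cite{lnqs}; in that of ref.\cite{ly}, $A_3=-2{\cal M}(B^0\to\pi^0\rho^0)$.

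The effective Hamiltonian has $\Delta I=1/2$ and $\Delta I=3/2$ parts. The QCD penguins belong to the first. We neglect the electroweak operators other than $O_9$ and $O_{10}$, whose coefficients dominate. The $\Delta I=3/2$ part is then a single operator with coefficient proportional to $\xi_u+\kappa\xi_t$ \cite{ewp,gz05}. Here $\xi_q=V_{qb}^*V_{qd}$ and $\kappa=-\frac32(C_9+C_{10})/(C_1+C_2)\simeq0.013$. All $\Delta I=3/2$ amplitudes therefore share one weak phase,
\begin{equation}
\phi\simeq\phi_2+\kappa\,|\xi_t/\xi_u|\sin\phi_2\simeq\phi_2+1.8^\circ ,
\label{ewp}
\end{equation}
where the number holds for $|\xi_t/\xi_u|=2.4$ and $\phi_2$ near $90^\circ$.

The isospin decomposition \cite{lnqs,qs} can be written as
\begin{align}
e^{i\phi}A_{1,2}&=\tfrac16N\pm(T+X_1)+X_0, & e^{-i\phi}\bar A_{2,1}&=\tfrac16N\pm(T+\bar X_1)+\bar X_0,\nonumber\\
e^{i\phi}A_3&=\tfrac23N-2X_0, & e^{-i\phi}\bar A_3&=\tfrac23N-2\bar X_0,\nonumber\\
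e^{i\phi}A_{4,5}&=\tfrac12N\mp(T-2X_1), & e^{-i\phi}\bar A_{4,5}&=\tfrac12N\mp(T-2\bar X_1).
\label{iso}
\end{align}
$N$ and $T$ are the $\Delta I=3/2$ amplitudes into $I=2$ and $I=1$. The $\Delta I=1/2$ amplitudes $X_I$ and $\bar X_I$ are arbitrary and independent. Thus charming penguins, annihilation, rescattering and any $\Delta I=1/2$ new physics are all included. We choose the overall phase so that $N\ge0$. There are twelve real parameters, counting $\phi$. Below, ``exact'' means a consequence of eq.(\ref{iso}) alone.

Following the separation into CP-even and CP-odd parts in ref.\cite{qs}, we define
\begin{equation}
\sigma_f=\tfrac12\left(e^{i\phi}A_f+e^{-i\phi}\bar A_f\right),\qquad
\delta_f=\tfrac12\left(e^{i\phi}A_f-e^{-i\phi}\bar A_f\right),\qquad f=1,2,3 .
\label{sd}
\end{equation}
Eq.(\ref{iso}) gives
\begin{equation}
\sum_f\delta_f=0,\qquad \sum_f\sigma_f=N,\qquad \sigma_1-\sigma_2=X_1-\bar X_1\equiv Z,
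\label{neutral}
\end{equation}
and, for the charged modes,
\begin{gather}
e^{i\phi}A_4=u+Z,\quad e^{-i\phi}\bar A_4=u-Z,\quad
e^{i\phi}A_5=v-Z,\quad e^{-i\phi}\bar A_5=v+Z,\nonumber\\
u+v=N .
\label{charged}
\end{gather}
These two equations also leave six complex parameters, so they are equivalent to eq.(\ref{iso}). The quantity $Z$ is the CP-odd part of the $I=1$ penguin amplitude. It appears in both the neutral and the charged decays.

\subsection{Observables}

For all five modes let $b_i=(|A_i|^2+|\bar A_i|^2)/2$. The time dependence of each neutral mode gives
\begin{equation}
C_f=\frac{|A_f|^2-|\bar A_f|^2}{2b_f},\qquad S_f=\frac{\im A_f^*\bar A_f}{b_f}.
\end{equation}
In the notation of the experiments,
\begin{gather}
b_{1,2}=\tfrac12\Br(\rho^\pm\pi^\mp)(1\pm{\cal A}_{\rho\pi}),\qquad C_{1,2}=C\pm\Delta C,\qquad S_{1,2}=S\pm\Delta S,\nonumber\\
b_3=4\Br(\rho^0\pi^0),\qquad b_4=\frac{2\tau_0}{\tau_+}\Br(\rho^+\pi^0),\qquad b_5=\frac{2\tau_0}{\tau_+}\Br(\rho^0\pi^+),
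\end{gather}
where $\Br(\rho^\pm\pi^\mp)$ is summed over the two final states. For the charged modes we also need
\begin{equation}
d_i=\tfrac12\left(|\bar A_i|^2-|A_i|^2\right)=b_i\,{\cal A}_{CP}^{(i)},\qquad i=4,5 .
\end{equation}
This is the present sign convention for ${\cal A}_{CP}$, opposite to that of ref.\cite{ly}. The thirteen quasi-two-body observables are the five $b_i$, the six $C_f$ and $S_f$, and $d_4$, $d_5$.

Write $A_f^*\bar A_f=b_f\sqrt{1-C_f^2}\;e^{2i\psi_f}$. The data fix $\sin2\psi_f$ but not the sign of $\cos2\psi_f$. Once the three signs are chosen,
\begin{equation}
c_f+is_f=\sqrt{1-C_f^2}\;e^{2i(\phi-\psi_f)}
\end{equation}
is a known function of $\phi$. Substitution into eq.(\ref{sd}) gives
\begin{equation}
|\sigma_f|^2=\tfrac12b_f(1+c_f),\qquad |\delta_f|^2=\tfrac12b_f(1-c_f),\qquad
\eta_f\equiv\frac{\delta_f}{\sigma_f}=\frac{C_f+is_f}{1+c_f}.
\label{eta}
\end{equation}

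We shall also use the bilinears
\begin{equation}
U_{fg}=\tfrac12\left(A_f^*A_g+\bar A_f^*\bar A_g\right)=\sigma_f^*\sigma_g+\delta_f^*\delta_g,\qquad
V_{fg}=\tfrac12\left(A_f^*A_g-\bar A_f^*\bar A_g\right).
\end{equation}
The $U_{fg}$ are the coefficients of the untagged Dalitz plot, and $U_{ff}=b_f$. Their off-diagonal elements will not be used as input for $\phi_2$.

\section{Analytic Calculations}

\subsection{The CP Sum Rule}

Eq.(\ref{charged}) gives
\begin{equation}
b_4=|u|^2+|Z|^2,\quad b_5=|v|^2+|Z|^2,\quad d_4=-2\re u^*Z,\quad d_5=2\re v^*Z .
\label{bd}
\end{equation}
Since $u+v=N$, we have
\begin{equation}
K\equiv\tfrac12(d_5-d_4)=\re N^*Z .
\label{K}
\end{equation}
On the neutral side, $\sum_f\delta_f=0$ implies $\sum_fU_{fg}=N^*\sigma_g$, so that
\begin{equation}
N^*Z=\sum_f(U_{f1}-U_{f2}),\qquad |N|^2=\sum_{f,g}U_{fg}.
\label{NZ}
\end{equation}
That untagged data determine $|N|$ and $Z/N$ was shown in ref.\cite{qs}. In the real part of $N^*Z$ the terms $U_{21}-U_{12}$ cancel. Comparing with eq.(\ref{K}), we obtain the exact sum rule
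\begin{multline}
\frac{\tau_0}{\tau_+}\left[\Br(\rho^0\pi^+){\cal A}_{CP}(\rho^0\pi^+)-\Br(\rho^+\pi^0){\cal A}_{CP}(\rho^+\pi^0)\right]\\
=\Br(\rho^\pm\pi^\mp)\,{\cal A}_{\rho\pi}+\re(U_{31}-U_{32}).
\label{sum}
\end{multline}
It is independent of $\phi_2$ and of the strong phases. The right-hand side needs neither flavor tagging nor a measurement of the decay time. Ref.\cite{ly} predicted large asymmetries of opposite sign in the two $B^+$ decays. By eq.(\ref{sum}), such a pattern must be accompanied by a CP asymmetry in the untagged $B^0$ sample, whatever the dynamics.

There is one more relation. With $w=u-v$, eq.(\ref{bd}) gives
\begin{gather}
\xi\equiv\begin{pmatrix}\re N^*w\\ \re Z^*w\end{pmatrix}
=\begin{pmatrix}b_4-b_5\\ -\frac12(d_4+d_5)\end{pmatrix},\nonumber\\
|w|^2=2(b_4+b_5)-|N|^2-4|Z|^2 .
\label{xi}
\end{gather}
The three numbers $N$, $Z$, $w$ are vectors in a plane, so their Gram determinant vanishes:
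\begin{equation}
|w|^2\det\Gamma-\xi^T(\mathrm{adj}\,\Gamma)\,\xi=0,\qquad
\Gamma=\begin{pmatrix}|N|^2&K\\K&|Z|^2\end{pmatrix}.
\label{gram}
\end{equation}
Conversely, if $\det\Gamma\neq0$, then $\xi$ determines $w$ and eq.(\ref{gram}) ensures that it has the required length. In that case eqs.(\ref{sum}) and (\ref{gram}) are the complete content of the four charged observables. Solving eq.(\ref{gram}) gives
\begin{equation}
d_4+d_5=-\frac{2}{|N|^2}\left[(b_4-b_5)\re N^*Z\pm\im(N^*Z)\sqrt{|N|^2|w|^2-(b_4-b_5)^2}\right].
\end{equation}
Hence both $B^+$ asymmetries follow, up to this sign, from the untagged Dalitz plot and the two CP-averaged $B^+$ rates.

\subsection{Solution of the Pentagons}

We now read the sum rule in the other direction. It expresses an interference term through quasi-two-body observables,
\begin{equation}
\re(U_{31}-U_{32})=J\equiv K-b_1+b_2 .
\label{J}
\end{equation}

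Choose the signs of $\cos2\psi_f$. Each pair $(A_f,\bar A_f)$ is then known up to a common phase. Take representatives for which $U_{31}$ and $U_{32}$ are real and positive. In this subsection $A_f$, $\bar A_f$, $U_{fg}$ and $V_{fg}$ refer to these representatives. The true pairs are $e^{i\theta_f}(A_f,\bar A_f)$, with $\theta_3=0$. Eq.(\ref{J}) becomes
\begin{equation}
\cos\theta_2=c\equiv\frac{U_{31}\cos\theta_1-J}{U_{32}} .
\label{cos}
\end{equation}
The condition $\sum_f\delta_f=0$ holds for some $\phi$ if and only if $|\sum_fe^{i\theta_f}A_f|=|\sum_fe^{i\theta_f}\bar A_f|$. This reads
\begin{equation}
p+q\cos\theta_2+r\sin\theta_2=0,
\label{pqr}
\end{equation}
where
\begin{equation}
p=\sum_fb_fC_f+2\re(V_{31}e^{i\theta_1}),\qquad q-ir=2\left(V_{32}+V_{12}e^{-i\theta_1}\right).
\end{equation}
Eliminating $\theta_2$, we get
\begin{equation}
p^2+2pq\,c+(q^2+r^2)\,c^2-r^2=0 .
\label{sextic}
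\end{equation}

The functions $p$, $q$, $r$ and $c$ are trigonometric polynomials of first degree in $\theta_1$. So is $q^2+r^2=4|V_{32}+V_{12}e^{-i\theta_1}|^2$. Eq.(\ref{sextic}) therefore has trigonometric degree three, and it is a sextic in $e^{i\theta_1}$. The coefficient of $e^{3i\theta_1}$ is
\begin{equation}
\frac{V_{12}^*U_{31}}{2U_{32}^2}\left(A_3^{*2}A_1A_2-\bar A_3^{*2}\bar A_1\bar A_2\right),
\end{equation}
which is generically nonzero. A real root with $r\ne0$ fixes $\theta_2$ through eqs.(\ref{cos}) and (\ref{pqr}). A root with $r=0$ allows at most two values of $\theta_2$, but it is a double root. There are thus at most six solutions for each choice of signs, and each gives
\begin{equation}
e^{2i\phi}=\frac{\sum_fe^{i\theta_f}\bar A_f}{\sum_fe^{i\theta_f}A_f}.
\label{phi}
\end{equation}
So far only one combination of the charged observables, $d_5-d_4$, has been used. The other three enter through eq.(\ref{gram}), which tests each candidate.

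One ambiguity always remains. The mirror transformation
\begin{equation}
A_i\to A_i^*,\qquad \bar A_i\to-\bar A_i^*,\qquad \phi\to\frac\pi2-\phi
\label{mirror}
\end{equation}
reverses all three $\cos2\psi_f$ and leaves the thirteen observables unchanged. It replaces every left-hand side of eq.(\ref{iso}) by $i$ times its complex conjugate, so it also preserves the isospin structure. In the appendix we prove that there is no other ambiguity:

\begin{quote}
\emph{Let the twelve parameters of eq.(\ref{iso}) lie outside a certain set of measure zero. Then any amplitudes of the form (\ref{iso}) with the same thirteen observables have weak phase $\phi$ or $\pi/2-\phi$, modulo $\pi$.}
\end{quote}

This statement concerns exact data. With finite errors, other candidates may satisfy eq.(\ref{gram}) acceptably, as we shall see in section 4.

For numerical work it is convenient to arrange the same conditions differently. By eq.(\ref{bd}), the components of $u$ and $v$ along $Z$ are $-d_4/(2|Z|)$ and $d_5/(2|Z|)$. Adding the components along and perpendicular to $Z$ gives
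\begin{equation}
N^2=\frac{K^2}{|Z|^2}+\left[\sqrt{b_4-|Z|^2-\frac{d_4^2}{4|Z|^2}}\pm\sqrt{b_5-|Z|^2-\frac{d_5^2}{4|Z|^2}}\right]^2 .
\label{n1}
\end{equation}
From $\sigma_{1,2}=(N-\sigma_3\pm Z)/2$ and $\re Z=K/N$ we obtain
\begin{align}
2N\,\re\sigma_3&=N^2+|Z|^2+|\sigma_3|^2-2|\sigma_1|^2-2|\sigma_2|^2,\label{n2}\\
\im\sigma_3\;\im Z&=|\sigma_2|^2-|\sigma_1|^2+(N-\re\sigma_3)K/N .\label{n3}
\end{align}
At fixed $\phi$ the moduli $|\sigma_f|$ are known, so eqs.(\ref{n1}--\ref{n3}) form one equation for $|Z|$. The remaining condition is
\begin{equation}
R\equiv\sum_f\eta_f\sigma_f=0 .
\label{R}
\end{equation}
We use its imaginary part to fix $\phi$. Its real part is then a test of the data.

\subsection{A Bound from the $I=2$ Amplitude}

By eq.(\ref{phi}), $\phi$ is poorly constrained when $N$ is small. We now show that a lower limit $N\ge N_0$ confines it. The result is analogous to the $B\to\pi\pi$ bounds of ref.\cite{bounds}. The $\pi\rho$ bounds of ref.\cite{qs} need interference terms, which ours does not. The use of a weak hadronic constraint to discard isospin solutions was advocated for $B\to\pi\pi$ in ref.\cite{utfit}.

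Let $\phi_0$ be a reference angle and $\epsilon=\phi-\phi_0$. A superscript $0$ means that $\phi_0$ replaces $\phi$ in eqs.(\ref{sd}) and (\ref{eta}). Then $|\sigma_f^0|$, $|\delta_f^0|$ and $\eta_f^0$ are known from the data. We have $\sigma_f^0=\sigma_f\cos\epsilon-i\delta_f\sin\epsilon$ and $\delta_f^0=\delta_f\cos\epsilon-i\sigma_f\sin\epsilon$. Summing over $f$,
\begin{equation}
\sum_f\sigma_f^0=N\cos\epsilon,\qquad \sum_f\delta_f^0=-iN\sin\epsilon .
\label{rot}
\end{equation}
The second relation gives a first bound,
\begin{equation}
|\sin\epsilon|\le s_0\equiv\frac{|\delta_1^0|+|\delta_2^0|+|\delta_3^0|}{N_0}.
\end{equation}

The charged rates sharpen it. From eq.(\ref{bd}), $N\le\sqrt{b_4-|Z|^2}+\sqrt{b_5-|Z|^2}$, and the right-hand side decreases with $|Z|$. For $\sqrt{|b_4-b_5|}\le N_0\le\sqrt{b_4}+\sqrt{b_5}$ it follows that
\begin{equation}
|Z|^2\le Z_{\max}^2\equiv b_4-\frac{(N_0^2+b_4-b_5)^2}{4N_0^2}.
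\end{equation}
Put $\eta_\pm=(\eta_1^0\pm\eta_2^0)/2$, and choose $\phi_0$ between $\psi_1$ and $\psi_2$ so that $\im\eta_+=0$. Eq.(\ref{rot}) can be written as
\begin{equation}
-iN\sin\epsilon=\eta_+N\cos\epsilon+(\eta_3^0-\eta_+)\,\sigma_3^0+\eta_-(\sigma_1^0-\sigma_2^0).
\end{equation}
The first term on the right is real. In the last term we use $(\sigma_1^0-\sigma_2^0)\cos\epsilon=Z-i(\delta_1^0-\delta_2^0)\sin\epsilon$. For $s_0<1$ the imaginary part gives
\begin{equation}
|\sin(\phi-\phi_0)|\le\frac1{N_0}\left[|\eta_3^0-\eta_+|\,|\sigma_3^0|+|\eta_-|\,\frac{Z_{\max}+s_0(|\delta_1^0|+|\delta_2^0|)}{\sqrt{1-s_0^2}}\right].
\label{bound}
\end{equation}
The $I=1$ penguin is multiplied here by $\eta_-\simeq(\Delta C+i\Delta S)/2$, which is measured to be small. Even a weak limit on this penguin is therefore sufficient.

\section{Numerical Results and Discussions}

Amplitudes are given in units of $10^{-3}$, and rates in units of $10^{-6}$. We take the following rounded averages \cite{data}, with $\tau_+/\tau_0=1.076$:
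\begin{equation}
\begin{array}{ll}
\Br(\rho^\pm\pi^\mp)=23.0\pm2.3, & {\cal A}_{\rho\pi}=-0.11\pm0.03,\\
C=-0.03\pm0.06, & \Delta C=0.27\pm0.06,\\
S=0.06\pm0.07, & \Delta S=0.01\pm0.08,\\
C_3=0.27\pm0.24, & S_3=-0.23\pm0.34,\\
\Br(\rho^+\pi^0)=10.6\pm1.25, & {\cal A}_{CP}(\rho^+\pi^0)=0.03\pm0.10,\\
\Br(\rho^0\pi^+)=8.3\pm1.2, & {\cal A}_{CP}(\rho^0\pi^+)=0.003\pm0.014,\\
\Br(\rho^0\pi^0)=2.0\pm0.5. &
\end{array}
\end{equation}
Here and below $C_3$ is the $\rho^0\pi^0$ asymmetry. The central values give
\begin{gather}
(b_1,\dots,b_5)=(10.235,\ 12.765,\ 8.00,\ 19.70,\ 15.43),\nonumber\\
d_4=0.591,\qquad d_5=0.046,\qquad K=-0.272 .
\end{gather}
All numbers below are direct evaluations of the formulas of section 3. Errors are propagated linearly and correlations are neglected. We have not performed a likelihood fit.

The sum rule needs no further assumption. It predicts
\begin{equation}
\re(U_{31}-U_{32})=2.3\pm1.2 .
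\end{equation}
In the usual normalization of the Dalitz coefficients this is $U^{+,\rm Re}_{+0}-U^{+,\rm Re}_{-0}=0.11\pm0.06$. The sign is reversed in the cyclic helicity convention \cite{zl}. If this interference term were absent, the other data would require ${\cal A}_{CP}(\rho^+\pi^0)=0.26\pm0.08$.

To determine $\phi_2$ with the present errors, we select a branch by two conditions:
\begin{equation}
\mbox{(a) the three }\cos2\psi_f\mbox{ have the same sign};\qquad \mbox{(b) }N\ge5 .
\label{cond}
\end{equation}
These are assumptions, and the reasons for them are as follows.

If (a) fails, two of the angles $2\psi_f$ differ by at least $169^\circ$ at the central values. For any $\phi$, one of the modes then has $c_f<0.1$, that is $|\delta_f|^2>0.45\,b_f$. But all $\delta_f$ vanish if there are no penguins and the two color-allowed tree amplitudes are equal. For $\rho^0\pi^0$ this case would need a penguin term $|\delta_3|\ge1.9$. In the amplitudes of ref.\cite{ly}, the QCD penguins of $\pi^0\rho^0$ and $\pi^0\omega$ agree up to OZI-suppressed terms. The limit $\Br(\pi^0\omega)<0.5$ \cite{data} then suggests $|\delta_3|\lesssim1.4$.

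Condition (b) concerns the most reliable part of the factorization calculation. When the two $B^+\to\pi\rho$ amplitudes of ref.\cite{ly} are added, all annihilation and QCD penguin terms cancel. The tree term that remains is $\xi_u(C_1+C_2)[\frac43(F_e+F_{e\rho})+M_e+M_{e\rho}]$, where $C_{1,2}$ are the Wilson coefficients. Its factorizable part gives
\begin{equation}
N\simeq\sqrt{\frac{\tau_0(1-m_\rho^2/m_B^2)^3}{16\pi m_B}}\;\frac{G_F}{\sqrt2}|\xi_u|\,\frac43(C_1+C_2)\,m_B^2\left(f_\rho F^{B\to\pi}+f_\pi A_0^{B\to\rho}\right)\simeq9 .
\end{equation}
We used $C_1+C_2=0.86$ and the inputs of ref.\cite{ly}: $|\xi_u|=3.55\times10^{-3}$, $f_\rho=0.20$ GeV, $f_\pi=0.13$ GeV, $F^{B\to\pi}=0.30$ and $A_0^{B\to\rho}=0.37$. To violate (b), this estimate of $N^2$ would have to be too large by more than a factor of three. The corresponding $I=2$ rates of $B^+\to\pi^+\pi^0$ and $\rho^+\rho^0$ are well described by factorization \cite{bp}.

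We take $\cos2\psi_f<0$; the opposite choice gives the mirror solutions near $\phi=0$. Then $\psi_{1,2,3}=87.9^\circ$, $88.5^\circ$, $96.9^\circ$, and $\phi_0=88.2^\circ$. At this angle
\begin{gather}
|\sigma_f^0|^2=10.09,\ 12.47,\ 7.68,\qquad |\delta_f^0|=0.387,\ 0.542,\ 0.570,\nonumber\\
\eta_+=-0.016,\qquad \eta_-=0.138+0.005i,\qquad \eta_3^0=0.141-0.150i .
\end{gather}
Table~\ref{t1} shows the bound (\ref{bound}) for the central values. For orientation, the $SU(3)$ bound of ref.\cite{gz04} on the penguin shift was $15^\circ$, although it used earlier data and included their errors.

\begin{table}[htb]
\centering
\begin{tabular}{c|cccc}
\hline
$N_0$ & 5 & 6 & 7 & 8\\
\hline
$Z_{\max}$ & 3.34 & 2.91 & 2.29 & 1.22\\
$|\phi-\phi_0|\le$ & $13.0^\circ$ & $10.1^\circ$ & $7.8^\circ$ & $5.7^\circ$\\
\hline
\end{tabular}
\caption{The bound (\ref{bound}) for several lower limits on the $I=2$ amplitude.}\label{t1}
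\end{table}

Next we solve eqs.(\ref{n1}--\ref{n3}). We have $|Z|\ge|\sigma_2|-|\sigma_1|>0.3$, and the lower sign in eq.(\ref{n1}) then gives $N<2.5$. Condition (b) therefore selects the upper sign and $|Z|\le3.34$. Table~\ref{t2} shows the two sides of eq.(\ref{n3}) over this range. They cross once, near $|Z|=1.03$. The crossing point moves by less than $10\%$ when $\phi$ varies over $\phi_0\pm13^\circ$.

\begin{table}[htb]
\centering
\begin{tabular}{c|ccc|cc}
\hline
$|Z|$ & $N$ & $\re\sigma_3$ & $|\im\sigma_3|$ & $|\im\sigma_3\,\im Z|$ & right side of eq.(\ref{n3})\\
\hline
0.5 & 8.28 & 1.90 & 2.02 & 1.01 & 2.17\\
1.0 & 8.12 & 1.81 & 2.09 & 2.09 & 2.17\\
1.5 & 7.81 & 1.65 & 2.23 & 3.34 & 2.17\\
2.0 & 7.34 & 1.39 & 2.39 & 4.79 & 2.16\\
3.3 & 5.10 & $-0.05$ & 2.77 & 9.14 & 2.11\\
\hline
\end{tabular}
\caption{Evaluation of eqs.(\ref{n1}--\ref{n3}) at $\phi=\phi_0$.}\label{t2}
\end{table}

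The common sign of $\im\sigma_3$ and $\im Z$ is still free. For each sign we solve $\im R=0$ and recompute the $|\sigma_f|$ at the new angle. One iteration is enough, and the results are in Table~\ref{t3}. The test $\re R=0$ has not been imposed. The two solutions satisfy it within $0.3\sigma$ and $1.0\sigma$, so the present data cannot separate them.

\begin{table}[htb]
\centering
\begin{tabular}{c|cc}
\hline
 & Solution I & Solution II\\
\hline
$\phi$ & $93.5^\circ$ & $86.8^\circ$\\
$N$ & $8.10$ & $8.10$\\
$Z$ & $-0.03-1.03i$ & $-0.03+1.04i$\\
$\sigma_3$ & $1.84-2.11i$ & $1.80+2.09i$\\
$\eta_1$ & $0.123+0.096i$ & $0.122-0.019i$\\
$\eta_2$ & $-0.155+0.085i$ & $-0.154-0.029i$\\
$\eta_3$ & $0.138-0.058i$ & $0.142-0.175i$\\
$\re R$ & $-0.16\pm0.49$ & $0.46\pm0.48$\\
\hline
\end{tabular}
\caption{The two solutions allowed by the conditions (\ref{cond}).}\label{t3}
\end{table}

For the errors we linearize eq.(\ref{R}), denoting variations by $\mathrm d$. Since $c_f\simeq0.95$,
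\begin{equation}
\mathrm d\phi\simeq-\frac{1}{1.9N}\,\im\sum_f\left[\sigma_f(\mathrm dC_f+i\,\mathrm dS_f)+1.95\,\eta_f\,\mathrm d\sigma_f\right].
\end{equation}
The first term gives $2.3^\circ$ from $S_3$, $1.9^\circ$ from $C_3$, $1.6^\circ$ from $S$, $0.5^\circ$ from $C$ and $0.2^\circ$ from $\Delta C$. The second term follows by differentiating eqs.(\ref{n1}--\ref{n3}), and it is listed in Table~\ref{t4}.

\begin{table}[htb]
\centering
\begin{tabular}{l|rrrr|cc}
\hline
Source & $\mathrm dN$ & $\mathrm d\re\sigma_3$ & $\mathrm d|\im\sigma_3|$ & $\mathrm d|\im Z|$ & $|\mathrm d\phi_{\rm I}|$ & $|\mathrm d\phi_{\rm II}|$\\
\hline
$B^+$ rates & 0.34 & 0.28 & $-0.24$ & 0.12 & $0.1^\circ$ & $0.5^\circ$\\
$\Br(\rho^\pm\pi^\mp)$ & 0.00 & $-0.28$ & 0.24 & 0.00 & $0.0^\circ$ & $0.6^\circ$\\
$\Br(\rho^0\pi^0)$ & 0.08 & 0.16 & 0.32 & $-0.16$ & $0.3^\circ$ & $0.0^\circ$\\
${\cal A}_{\rho\pi}$, ${\cal A}_{CP}$ & $-0.22$ & $-0.11$ & 0.10 & 0.44 & $0.6^\circ$ & $0.7^\circ$\\
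\hline
\end{tabular}
\caption{One standard deviation shifts from the rates and charge asymmetries.}\label{t4}
\end{table}

Adding the errors in quadrature and subtracting the electroweak shift (\ref{ewp}), we find
\begin{equation}
\phi_2=(91.7\pm3.5)^\circ\quad\mbox{(I)},\qquad \phi_2=(85.0\pm3.6)^\circ\quad\mbox{(II)} .
\label{result}
\end{equation}
The number $5$ in condition (b) only discards other roots, and it does not enter these values. The solutions also determine the hadronic quantities
\begin{equation}
N=8.1\pm0.4,\qquad |Z|/N=0.13\pm0.06,\qquad |\arg\sigma_3|=(49\pm11)^\circ .
\end{equation}
The value of $N$ is close to the factorization estimate, while the $\rho^0\pi^0$ amplitude has a sizable strong phase relative to it.

Together the two solutions span $81^\circ$ to $95^\circ$ at one standard deviation. For comparison, $B\to\pi\pi$ and $\rho\rho$ combined give $(85.9^{+8.6}_{-3.9})^\circ$, and the indirect CKM fit gives $(91.2^{+2.0}_{-1.0})^\circ$, both as quoted in ref.\cite{zl}. The corrected Dalitz analysis of $B\to\pi\rho$ has only a shallow local minimum in this region, at $94^\circ$ \cite{zl}. Our result is sharper because it uses the charged modes and the conditions (\ref{cond}). Unlike the results just quoted, it is conditional, and its errors are not derived from a profile likelihood.

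Three further limitations should be kept in mind. First, the neutral inputs are extracted from Dalitz fits and retain some dependence on the $\rho$ line shape, although less than the interference terms are expected to have \cite{qs}. Second, isospin breaking other than eq.(\ref{ewp}) is not included. Table~\ref{t4} shows that errors of a few percent in the rates have little effect, and other corrections were estimated in ref.\cite{gz05}. Third, we have not tested our solutions against the measured interference coefficients, whose best fit lies at a different angle. This requires their full covariance matrix.

Untagged data alone can settle two of the open points. Eq.(\ref{NZ}) measures $N$ and so tests condition (b). Moreover $U_{31}+U_{32}=\sigma_3^*(N-\sigma_3)-|\delta_3|^2$, so that
\begin{equation}
\im(U_{31}+U_{32})=-N\,\im\sigma_3=+17\pm4\quad\mbox{(I)},\qquad -17\pm4\quad\mbox{(II)} .
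\end{equation}
A measurement of this one sign would choose between the two values in eq.(\ref{result}).

\section{Summary}

We have solved the isospin relations of the $B\to\pi\rho$ decays for arbitrary penguin and annihilation amplitudes. The direct CP asymmetries of $B^+\to\rho^+\pi^0$ and $\rho^0\pi^+$ obey the exact sum rule (\ref{sum}). This sum rule reduces the pentagons to the sextic (\ref{sextic}). For generic amplitudes, the thirteen branching ratios and CP asymmetries then fix $\phi_2$ up to one mirror ambiguity. The determination of $\phi_2$ from these observables, which in ref.\cite{ly} rested on the full PQCD calculation, therefore needs no hadronic input in principle.

With the present errors we need a choice of signs and a loose lower limit on the $I=2$ amplitude. Under these conditions we obtain $\phi_2=(91.7\pm3.5)^\circ$ or $(85.0\pm3.6)^\circ$. The error comes mainly from the CP asymmetries of $B^0\to\rho^0\pi^0$, which Belle II and LHCb may improve.

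\appendix

\section{Uniqueness of the solution}

We prove the statement of section 3.2. Write the true neutral amplitudes as
\begin{equation}
A_f=Ne^{-i\phi}x_f,\qquad \bar A_f=Ne^{i\phi}y_f,\qquad \sum_fx_f=\sum_fy_f=1 .
\end{equation}
The twelve real parameters are $x$ and $y$ (four each), $w$ (two), $N$ and $\phi$. We discard the set of measure zero on which any of $N$, $x_f$, $y_f$, $\re N^*Z$, $\im N^*Z$ vanishes. We shall show that the remaining parameters which admit another solution form a set of dimension at most 11.

All sets below are semialgebraic when angles are represented by points on the unit circle. We use two standard facts about such sets \cite{bcr}. A projection does not increase the dimension. A set fibered over a base of dimension $m$, with fibers of dimension at most $k$, has dimension at most $m+k$.

\paragraph{Form of a second solution.}
Let primed amplitudes have the same observables. Then $|A_f'|=|A_f|$ and $|\bar A_f'|=|\bar A_f|$, and $A_f'^*\bar A_f'$ equals either $A_f^*\bar A_f$ or $-A_f\bar A_f^*$. Applying the mirror transformation (\ref{mirror}) to the primed solution if necessary, we may assume that the second case occurs for at most one index $g$. Thus
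\begin{equation}
A_f'=z_fA_f,\qquad \bar A_f'=z_f'\bar A_f,\qquad |z_f|=|z_f'|=1,
\end{equation}
and we fix the overall phase by $z_3=1$. There are two cases.
\begin{itemize}
\item[(i)] $z'=z$. There are two free phases, and $\phi$ is unrestricted.
\item[(ii)] $z_f'=z_f$ for $f\ne g$, and $z_g'=\omega z_g$ with $\omega=-e^{-4i\phi}x_gy_g^*/(x_g^*y_g)$. We regard $\omega$ as a third free phase. For given $x$, $y$ and $\omega$, the angle $\phi$ then takes finitely many values.
\end{itemize}
In both cases the phases and $\phi$ together contribute three dimensions.

Put $\zeta=\sum_fz_fx_f$ and $\zeta'=\sum_fz_f'y_f$. The primed solution must satisfy eq.(\ref{iso}) and reproduce $J$ of eq.(\ref{J}). This requires
\begin{equation}
|\zeta|=|\zeta'|=|N'|/N,\qquad Q_z(x)+Q_{z'}(y)=0,
\label{a1}
\end{equation}
where
\begin{equation}
Q_z(x)=\re\left[(z_3x_3)^*(z_1x_1-z_2x_2)-x_3^*(x_1-x_2)\right].
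\end{equation}

\paragraph{The condition from the charged modes.}
The primed solution must also satisfy eq.(\ref{gram}), with its own matrix $\Gamma'$ but the same $K$ and $\xi$. Neither $\Gamma$ nor $\Gamma'$ depends on $w$. The matrix $\Gamma$ is invertible because $\im N^*Z\ne0$, so $\xi$ is a coordinate for $w$ and $|w|^2=\xi^T\Gamma^{-1}\xi$. By eq.(\ref{xi}), $|w'|^2-|w|^2$ is independent of $w$. The primed eq.(\ref{gram}) is therefore a polynomial equation in $\xi$, with quadratic part
\begin{equation}
\xi^T\left[(\det\Gamma')\,\Gamma^{-1}-\mathrm{adj}\,\Gamma'\right]\xi .
\end{equation}
Suppose that this part vanishes identically. If $\det\Gamma'=0$, then $\mathrm{adj}\,\Gamma'=0$, which contradicts $K\ne0$. If $\det\Gamma'\neq0$, then $\Gamma'=\Gamma$, and so $|\zeta|=1$. We conclude that \emph{either $|\zeta|=1$, or $w$ lies in a set of dimension at most one}.

\paragraph{The condition from the sum rule.}
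Call $z$ trivial if $z_1=z_2=z_3$. For nontrivial $z$ the vector $e=(z_2-1,\,1-z_1,\,z_1-z_2)$ is nonzero, and $\sum_fe_f=\sum_fz_fe_f=0$. The plane $\sum_fx_f=1$ then has complex affine coordinates $(\zeta,t)$, where $t$ measures the displacement along $e$.

We have $Q_z(x)=\re[x_3^*L(x)]$, with $L(x)=(z_1-1)x_1-(z_2-1)x_2$. For $|z_1|=|z_2|=1$ the number
\begin{equation}
e_3^*L(e)=2(z_1-z_2)^*(z_1-1)(z_2-1)
\end{equation}
equals minus its complex conjugate. The $|t|^2$ term in $Q_z(x+te)$ therefore vanishes, and
\begin{equation}
Q_z(x+te)=Q_z(x)+\re[t\,\ell(x)],\qquad \ell(x)=x_3^*L(e)+e_3L(x)^* .
\end{equation}
For the same reason $\ell(e)=0$, so $\ell^*$ is an affine function of $\zeta$ alone. At the points $x=(1,0,0)$, $(0,1,0)$ and $(0,0,1)$, the values of $\ell$ are
\begin{equation}
(z_1-z_2)(z_1-1)^*,\qquad -(z_1-z_2)(z_2-1)^*,\qquad 2(z_1-1)(z_2-1).
\end{equation}
They all vanish only if $z_1=z_2=1$. Hence $\ell$ has at most one zero $\zeta_*$. For $\zeta\ne\zeta_*$, the second relation of eq.(\ref{a1}) is a nontrivial real linear condition on $t$.

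\paragraph{Counting dimensions.}
Suppose first that $z$ and $z'$ are both nontrivial, and hold them fixed. Let $(\zeta',t')$ be the corresponding coordinates for $y$. The dimensions are bounded as follows:
\begin{center}
\begin{tabular}{l|cccc|c}
\hline
 & $(\zeta,\zeta')$ & $(t,t')$ & $w$ & $N$ & total\\
\hline
$\zeta\ne\zeta_*$, $|\zeta|\ne1$ & 3 & 3 & 1 & 1 & 8\\
$\zeta\ne\zeta_*$, $|\zeta|=1$ & 2 & 3 & 2 & 1 & 8\\
$\zeta=\zeta_*$ & 1 & 4 & 2 & 1 & 8\\
\hline
\end{tabular}
\end{center}
Adding the three dimensions from the phases and $\phi$, we get at most 11.

Suppose next that exactly one of $z$, $z'$ is trivial. This happens only in case (ii), and the phases and $\phi$ then contribute one dimension. One of $|\zeta|$, $|\zeta'|$ equals 1 identically, so the first relation of eq.(\ref{a1}) restricts $(x,y)$ to seven dimensions. With $w$ and $N$ the total is again at most $1+7+2+1=11$.

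Finally, if $z$ and $z'$ are both trivial, then $z=z'=(1,1,1)$, because $z_3=1$ and the two vectors agree in at least two entries. The neutral amplitudes of the two solutions then coincide, and $e^{2i\phi'}=\sum_f\bar A_f/\sum_fA_f=e^{2i\phi}$.

Thus a solution with $\phi'\ne\phi,\ \pi/2-\phi$ modulo $\pi$ exists only for parameters in a set of dimension at most 11. Such a set has measure zero in the twelve-dimensional parameter space, which completes the proof.

\end{document}
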